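\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exdefn}[thm]{Example-Definition}
\newtheorem{exmp}[thm]{Example}
\numberwithin{equation}{section}
\def\C{{\mathbb C}}
\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\PP{{\mathbb P}}
\def\Af{{\mathbb A}}
\def\Gm{{\mathbb G}_m}
\def\A{{\mathcal A}}
\def\M{{\mathcal M}}
\def\cC{{\mathcal C}}
\def\p{\partial}
\def\Hom{{\rm Hom}}
\def\la{\langle}
\def\ra{\rangle}

\begin{document}
\title[Matrix Factorizations and DG Quivers]{Matrix Factorizations and DG Quivers:\\ the Hodge--Tate Criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Takahashi identified the category of graded matrix factorizations of $x^h$ with the derived category of a quiver of type $A$. We determine all quasi-homogeneous isolated singularities in at most five variables whose category of graded matrix factorizations is the derived category of a finite acyclic DG quiver, or equivalently has a full exceptional collection. They are exactly those whose weights are of Hodge--Tate type. We also show that the bound five is optimal: the criterion fails in $n$ variables for every $n\ge 6$. The obstruction is a differential form in characteristic $5$.
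\end{abstract}
\maketitle

\section{Introduction}
This paper asks which categories of graded matrix factorizations can be described by quivers. The question goes back to Takahashi \cite{Ta}, who studied these categories in order to approach K.~Saito's problem of building root systems from weight systems.

Let $W=(a_1,\dots,a_n;h)$ be a system of positive integers with $\gcd(a_1,\dots,a_n)=1$. We say that $f\in\C[x_1,\dots,x_n]$ is \emph{of type $W$} if it has degree $h$ for the grading $\deg x_i=a_i$ and its critical locus is the origin. As in \cite{Ta}, $D^b_\Z(\A_f)$ denotes the homotopy category of $\Z$-graded matrix factorizations of $f$. The main theorem of \cite{Ta} is an equivalence
\begin{equation}\label{eq:quiver}
D^b_\Z(\A_f)\simeq D^b({\rm mod-}B)
\end{equation}
for $f=x^h$, where $B$ is the path algebra of a quiver of type $A_{h-1}$. For general $f$ one has to allow relations. We let $B$ be a \emph{DG quiver algebra}, that is, the path algebra of a finite graded quiver without oriented cycles, equipped with a differential. The right hand side of \eqref{eq:quiver} is then the derived category of finite dimensional DG modules.

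Hochschild homology gives a necessary condition for \eqref{eq:quiver}. For an $h$-th root of unity $\zeta$, let $n_\zeta$ be the number of $i$ with $\zeta^{a_i}=1$, and let $f^\zeta$ be the restriction of $f$ to the corresponding coordinate subspace. It has no critical point outside the origin. The graded space $\Omega_{f^\zeta}=\Omega^{n_\zeta}/df^\zeta\wedge\Omega^{n_\zeta-1}$, where $\deg dx_i=a_i$, has the Poincar\'e polynomial
$$
\chi_\zeta(T)=\prod_{\zeta^{a_i}=1}\frac{T^{a_i}-T^h}{1-T^{a_i}}.
$$
By \cite{PV,BFK1},
\begin{equation}\label{eq:HH}
HH_j(D^b_\Z(\A_f))\simeq\bigoplus_{\zeta^h=1}\ \bigoplus_{k\in\Z,\ n_\zeta-2k=j}(\Omega_{f^\zeta})_{kh}.
\end{equation}

\begin{defn}
$W$ is \emph{of Hodge--Tate type} if no $\chi_\zeta(T)$ contains a monomial $T^{kh}$ with $k\in\Z$ and $2k\ne n_\zeta$.
\end{defn}

This is an arithmetic condition on the weights. It says that \eqref{eq:HH} vanishes for $j\neq0$.

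\begin{prob}
Suppose that $W$ is of Hodge--Tate type. Does \eqref{eq:quiver} hold for every $f$ of type $W$ and some DG quiver algebra $B$?
\end{prob}

We settle this problem for each $n$. \emph{The answer is yes for $n\le5$} (Theorem \ref{thm:main}), with no genericity assumption on $f$ and no further assumption on $W$. \emph{The answer is no for every $n\ge6$} (Theorem \ref{thm:six}). For instance, the weight system of
$$
x_1^4x_2+x_2^4x_3+x_3^4x_4+x_4^4x_5+x_5^{29}x_1+x_6^5
$$
is of Hodge--Tate type, but no polynomial of this type admits a full exceptional collection or a tilting object. We do not prove that the collections obtained for $n\le5$ can be chosen strongly exceptional.

In Section 2 we decompose $D^b_\Z(\A_f)$, for any $n$, into minimal pieces attached to faces of the Newton polytope of $f$. In Section 3 we show that for Hodge--Tate weights and $n\le 5$ these pieces come from points, rational orbifold curves, conic bundles and del Pezzo surfaces. Section 4 contains the counterexamples.

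\bigskip
Let us compare this with earlier work. Strongly exceptional collections were constructed for ADE singularities and for genus zero weight systems with $\epsilon=-1$ by Kajiura--Saito--Takahashi \cite{KST1,KST2}, and for $n=2$ by Buchweitz--Iyama--Yamaura \cite{BIY}. For $n=3$ the problem is answered by \cite{KST1} and Orlov's theorem \cite{Or}, so the new positive cases are $n=4,5$. For the standard grading, G\'elinas \cite[Theorem 2.3.16]{Ge} proved that a diagonal Hodge diamond is equivalent to the existence of a tilting object. Invertible polynomials with their maximal grading, which is in general finer than ours, are treated in \cite{HO,FKK1}. Bondal's analogous question for smooth Fano varieties was answered negatively by Kuznetsov \cite{Kuz}, using the torsion in $K_0$ of an Enriques surface.

Several ideas below are borrowed. Running the toric minimal model program by variation of GIT quotients is the method of Ballard--Favero--Katzarkov \cite{BFK2}, after Kawamata. Favero--Kaplan--Kelly combined it with partial compactification in \cite{FKK1}, and our minimal pieces should be compared with their Kuznetsov categories \cite{FKK2}. The combinatorics of Section 3 is related to work on Fine interiors \cite{BKS,Bo} and thin polytopes \cite{BKN,Kur}. We quote one computer-assisted result, from \cite{BKS}. Section 4 uses Koll\'ar's differential forms on inseparable covers \cite{Ko1} in the manner of Totaro \cite{To}, with the specialization method of Voisin and Colliot-Th\'el\`ene--Pirutka \cite{CP}. The example was suggested by Aoki's Hodge classes on Fermat varieties \cite{Ao}.

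\section{Toric Landau--Ginzburg models}
This section contains the constructions that work in any number of variables. All triangulated categories are DG enhanced and split-closed. A category is \emph{proper} if $\bigoplus_k\Hom(E,E'[k])$ is finite dimensional for all objects $E,E'$.

Let a diagonalizable group $\Gamma$ act on a smooth quasi-projective variety $U$, and let $w$ be a function on $U$ of weight $\chi:\Gamma\to\Gm$. We write $D(U,\Gamma,w)$ for the derived category of equivariant coherent factorizations of $w$. The twist by $\chi$ is the shift $[2]$. Put $H=\ker\chi$. We use three known facts.

\begin{itemize}
\item[(F1)] If $w$ is flat, $D(U,\Gamma,w)$ is the equivariant singularity category of $w^{-1}(0)$. It does not change when $U$ is shrunk to an invariant open neighborhood of the critical locus \cite{Or,BFK1,Hi}.
\item[(F2)] (Kn\"orrer periodicity; see \cite{Hi}.) Let $w=\sum_{i=1}^e y_is_i+w'$ on $\Af^e\times U$, where $s_i,w'$ are semi-invariant functions on $U$ and $Z=\{s_1=\dots=s_e=0\}$ is smooth of codimension $e$. If $w'|_Z$ is flat, then $D(\Af^e\times U,\Gamma,w)\simeq D(Z,\Gamma,w')$. If $w'=0$ and $\Gamma=H\times\Gm$ with $\Gm$ acting trivially on $U$, the category is $D^b({\rm coh}[Z/H])$.
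\item[(F3)] (\cite[Theorem 3.5.2]{BFK2}.) Let $U\subset\Af^k$ be open, with diagonal action, and let $\lambda:\Gm\to H$ have weights $\lambda_i$ with $\sum\lambda_i\ge0$. Suppose that both sets $S_\pm=\{y\in U\mid y_i=0\text{ if }\pm\lambda_i>0\}$ are vector bundles over the fixed locus $U^\lambda$ under the coordinate projection. Then $D(U\setminus S_+,\Gamma,w)$ has a semiorthogonal decomposition into $D(U\setminus S_-,\Gamma,w)$ and $\sum\lambda_i$ of the $\lambda$-weight summands of $D(U^\lambda,\Gamma,w)$.
\end{itemize}

\begin{defn}
A \emph{potential of rank $r$} consists of a lattice $N$ of rank $r$ with dual $M$, a vector $J\in N$, and a Laurent polynomial $w=\sum_{m\in A}c_mx^m$, where $A\subset M$ and $c_m\ne0$, $\la J,m\ra=1$ for all $m\in A$. We allow $A=\emptyset$. Put
$$
\sigma=\{v\in N_\R\mid\la v,m\ra\ge0\text{ for all }m\in A\}.
$$
A face $F$ of the Newton polytope ${\rm conv}(A)$, possibly empty or the whole polytope, defines a potential $w_F=\sum_{m\in A\cap F}c_mx^m$ of rank $\dim F+1$, whose lattice of exponents is $M\cap{\rm span}\,F$.
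\end{defn}

Let $V=(v_1,\dots,v_k)$ be vectors of $N$ which generate the cone $\sigma$, and let $\theta\in\R^k$ be a vector of \emph{heights}. Call $I\subset\{1,\dots,k\}$ \emph{tight} if some $\ell\in M_\R$ satisfies $\ell(v_i)\ge\theta_i$ for all $i$, with equality for $i\in I$. Put
\begin{align*}
U_\theta&=\{y\in\Af^k\mid\{i\mid y_i=0\}\text{ is tight}\},\\
\Gamma&=\{(t,s)\in\Gm^k\times\Gm\mid\textstyle\prod_i v_i(t_i)=J(s)\text{ in }N\otimes\Gm\},\qquad\chi(t,s)=s.
\end{align*}
The substitution $x^m=\prod_i y_i^{\la v_i,m\ra}$ makes $w$ a polynomial of weight $\chi$.

\begin{defn}
The pair $(V,\theta)$ is a \emph{model} of $w$ if every tight set indexes linearly independent vectors. Its \emph{category} is $D(U_\theta,\Gamma,w)$. Its \emph{generators} are the $v_i$ for which $\{i\}$ is tight.
\end{defn}

If $U_\theta\neq\emptyset$, the tight sets of a model form a simplicial fan with support $\sigma$, and $[U_\theta/H]$ is the toric Deligne--Mumford stack given by this fan and its generators. If $v_i$ is not a generator, then $y_i$ is invertible and can be normalized to $1$. So the category does not change when we discard such a vector, or adjoin a vector of $\sigma\cap N$ with a very negative height.

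A \emph{circuit} is a minimal linearly dependent subfamily $C$ of $V$. Its primitive relation $\sum\lambda_iv_i=0$ defines a \emph{wall} $\sum\lambda_i\theta_i=0$ in $\R^k$. Every $\theta$ outside the walls gives a model.

\begin{defn}
Suppose that $A$ spans $M_\R$, so that $\sigma$ contains no line. A model is \emph{minimal} if $V$ contains the Hilbert basis of $\sigma\cap N$ and $\theta$ lies in a chamber whose closure contains $\mathbf 1=(1,\dots,1)$. We write $\M(w)$ for its category. In rank $0$ we have $\M(w)=D^b({\rm mod-}\C)$.
\end{defn}

In a minimal model every tight set is also tight for the heights $\mathbf 1$. Hence, for each maximal cone, the linear function $\ell$ equal to $1$ on its generators satisfies
\begin{equation}\label{eq:min}
\ell(v)\ge1\quad\text{for all }0\ne v\in\sigma\cap N.
\end{equation}
In particular all generators belong to the Hilbert basis.

\begin{prop}\label{prop:mmp}
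The category $\M(w)$ does not depend on the minimal model. The category of any model of $w$ has a semiorthogonal decomposition into categories $\M(w_F)$, where faces may be repeated or absent. If $A$ spans $M_\R$, a facet $F$ occurs only if the model has a non-primitive generator orthogonal to $F$.
\end{prop}
\begin{proof}
We may assume $U_\theta\ne\emptyset$. Take for $V$ the set formed by the generators and, if $A$ spans, the Hilbert basis. Choose $\theta'$ in a chamber whose closure contains $\mathbf 1$. If $A$ spans, $(V,\theta')$ is minimal. Otherwise $\sigma$ contains a line, so $V$ has a nontrivial relation with non-negative coefficients, and $U_{\theta'}=\emptyset$.

After perturbing $\theta$, the segment from $\theta$ to $\theta'$ meets the walls one at a time. Let it meet the wall of $C$ at $\theta^0$, and choose the sign of the relation $\lambda$ so that $\lambda\cdot\theta<0<\lambda\cdot\theta'$. Then $\sum\lambda_i\ge0$ by the choice of $\theta'$. We have $\sum\lambda_i(\ell(v_i)-\theta^0_i)=0$ for every $\ell$. So a tight set for $\theta^0$ which contains the positive part or the negative part of $C$ remains tight when all of $C$ is added. Thus (F3) applies to $U=U_{\theta^0}$, and the open sets just before and just after the wall are $U\setminus S_+$ and $U\setminus S_-$.

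Project the vectors outside $C$ to $\bar N=N/(N\cap{\rm span}\,C)$, and subtract from their heights a linear function which agrees with $\theta^0$ on $C$. Since $C$ is the only tight circuit, we get a model of the potential $\sum_{m\in A\cap C^\perp}c_mx^m$ on $\bar N$, whose open set is $U^\lambda$. Here $A\cap C^\perp$ is the part of $A$ on a face, because $C\subset\sigma$. The group $\Gamma$ surjects onto the group of this model. The kernel contains $\lambda$, lies in $H$ and acts trivially on $U^\lambda$, and each of its characters extends to $\Gamma$. Therefore each weight summand in (F3) is a finite sum of copies of the category of this model.

Induction on the rank gives the decomposition. Between two minimal models only walls with $\sum\lambda_i=0$ are crossed, which gives the first assertion. A facet can only come from a circuit spanning a line. If $A$ spans, such a circuit consists of two distinct vectors on one ray, and the longer one is a non-primitive generator.
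\end{proof}

\begin{exdefn}\label{ex:f}
Let $f$ be of type $W$. We regard it as a potential with
$$
J=(a_1/h,\dots,a_n/h),\qquad N=\Z^n+\Z J.
$$
Thus $M$ consists of the exponents whose degree is divisible by $h$. The standard vectors $e_1,\dots,e_n$ lie in $\sigma$. The group $\Gamma$ formed from them is $\Gm$, acting with weights $a_i$, and $D(\Af^n,\Gm,f)=D^b_\Z(\A_f)$.
\end{exdefn}

The $e_i$ need not generate $\sigma$, so this is not yet a model. We have to enlarge $\Af^n$ without creating critical points.

\begin{prop}\label{prop:ext}
$D^b_\Z(\A_f)$ is the category of a model of $f$ whose generators are $e_1,\dots,e_n$ and some primitive vectors.
\end{prop}
\begin{proof}
Add a variable $z$ of weight $h$. Let $Y\subset(\Af^{n+1}\setminus0)\times\Af^A$ be the closure of the graph of $(x^m/z)_{m\in A}$. It carries an action of $\Gm^{n+1}$. For each $j$ it also carries the additive action $x_j\mapsto x_j+sz$, because this changes $x^m/z$ by a polynomial. Let $\tilde Y\to Y$ be the functorial resolution. It is projective, it is an isomorphism over $z\ne0$, and all these actions lift to it \cite[Theorem 3.36 and 3.9.1]{Ko2}.

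The function $f/z$ is regular on $\tilde Y$. Its derivative along the $j$-th additive action is $\p f/\p x_j$. Where $z=0$ we have $x\ne0$, so $f/z$ has no critical point there.

The quotient $[\tilde Y/\Gm]$ for the weights $(a_1,\dots,a_n,h)$ is a smooth toric Deligne--Mumford stack with lattice $N$. Its coarse space is projective over $\Af^A$. Hence its fan has support $\sigma$ and a strictly convex support function, so it comes from a model. The chart $z\ne0$ is $[\Af^n/\mu_h]$ and has generators $e_1,\dots,e_n$. Replace all other generators by primitive vectors. On charts this amounts to surjective maps $y_i\mapsto y_i^{d_i}$ compatible with the potential, so it creates no critical point. Now apply (F1).
\end{proof}

\section{$D^b_\Z(\A_f)$ and representations of DG quivers}
We can now state our main result. An object $E$ is \emph{silting} if it split-generates the category and $\Hom(E,E[k])=0$ for $k>0$. Every tilting object is silting.

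\begin{thm}\label{thm:main}
Let $f$ be a polynomial of type $W$ in $n\le5$ variables. The following conditions are equivalent.
\begin{enumerate}
\item $D^b_\Z(\A_f)\simeq D^b({\rm mod-}B)$ for a DG quiver algebra $B$.
\item $D^b_\Z(\A_f)$ has a full exceptional collection.
\item $D^b_\Z(\A_f)$ has a silting object.
\item $W$ is of Hodge--Tate type.
\end{enumerate}
The number of vertices of the quiver is then the sum, over all $\zeta$ with $n_\zeta$ even, of the coefficient of $T^{n_\zeta h/2}$ in $\chi_\zeta(T)$.
\end{thm}

We first study minimal models. Let $w$ be a potential of rank $r\ge1$ such that $A$ spans $M_\R$. Call $J$ \emph{decomposable} if it is a sum of two nonzero elements of $\sigma\cap N$. The \emph{Fine interior} of ${\rm conv}(A)$ is the set of $\ell\in M_\R$ which satisfy \eqref{eq:min} and $\ell(J)=1$; this agrees with the definition in \cite{BKS}. In Lemmas \ref{lem:crit}--\ref{lem:b} we assume that $\M(w)$ is proper and that one of the following holds.
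\begin{itemize}
\item[(a)] $J=u_1+\dots+u_c$ with $0\ne u_j\in\sigma\cap N$, where $c\in\{1,2\}$ and $r\le2c+1$.
\item[(b)] $r=4$, $J$ is not decomposable, and the Fine interior is empty.
\end{itemize}
Note that (a) always holds if $r\le3$.

Consider a maximal cone of a minimal model, with generators $v_1,\dots,v_r$ and function $\ell$, and write $J=\sum q_iv_i$. Let $g=\sum g_iv_i\in N$ be different from $J$. Then
\begin{equation}\label{eq:gap}
\ell(g)\ge\ell(J)+1\quad\text{if all }g_i\ge0\text{ and }g_i>0\text{ whenever }q_i>0.
\end{equation}
Indeed, each $m\in A$ has $\la v_i,m\ra>0$ for some $i$ with $q_i>0$. So $\la g,m\ra\ge1$, which means $g-J\in\sigma$, and \eqref{eq:min} applies.

We choose the minimal model as follows. A vector $v=\sum\beta_iv_i\in\sigma\cap N$ with $\ell(v)=1$ lies in the Hilbert basis, and its height satisfies $\theta(v)\le\sum\beta_i\theta(v_i)$. Let $\epsilon>0$ be small. In case (a), give $u_j$ the height $1+\epsilon^j$ and give all other vectors generic heights $1+O(\epsilon^3)$. (Here $u_1\ne u_2$, since $J$ is primitive.) If $\ell(J)=c$, then $\ell(u_j)=1$ for all $j$, and comparing powers of $\epsilon$ gives the following.
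\begin{itemize}
\item[(a$'$)] If $\ell(J)=c$, then $u_1$ is a generator of the cone, say $u_1=v_1$, and every $v$ as above has $\beta_1\ge0$. If moreover $c=2$ and $u_2$ is not a generator of the cone, then $u_2$ has $\beta_1>0$, so that $q_1>1$.
\end{itemize}
In case (b), use a generic perturbation of the heights $1-\epsilon\|v\|^2$. Strict convexity of $\|v\|^2$ gives:
\begin{itemize}
\item[(b$'$)] The only nonzero lattice points of the cone with $\ell\le1$ are its generators.
\end{itemize}

Let $\tau$ be the smallest cone of the fan that contains $J$.

\begin{lem}\label{lem:crit}
At every critical point of $w$, the coordinates $y_i$ belonging to the generators of $\tau$ vanish.
\end{lem}
\begin{proof}
Let $E$ be the structure sheaf of the reduced critical locus, viewed in the singularity category. It is nonzero at each generic point of that locus, being the residue field of a non-regular local ring. For $m\in A$, the morphism $x^m:E\to E[2]$ is nilpotent because $\M(w)$ is proper. So all $x^m$ vanish on the critical locus. The toric variety of the fan is proper over $\Af^A$, and hence the image of the critical locus in it is complete.

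Therefore each point $p$ of this image has a limit $p_\infty=\lim_{s\to\infty}J(s)p$, which is critical and fixed by $J$. Take a maximal cone whose chart contains $p_\infty$. In this chart $J$ acts with weights $q_i$. If all $q_i\ge0$, then $p=p_\infty$ and $y_i(p)=0$ whenever $q_i>0$, as required.

Suppose that some $q_i<0$. Let $k\le r-1$ be the number of positive $q_i$, and put $g=\sum_{q_i>0}v_i$ and $t=\ell(J)$. By \eqref{eq:gap}, $k\ge t+1$. In case (b) we have $t>1$, so $k=3$. In case (a) we have $t\ge c$, and we claim that $k\ge c+2$. This is clear if $t>c$. If $t=c$, the $u_j$ are not all generators of the cone, so $q_1>1$ by (a$'$). Then $g-J\in\sigma\cap N$ has a negative first coordinate, so $\ell(g-J)>1$ by (a$'$). This proves the claim, and it forces $c=2$, $r=5$ and $k=4$.

In both cases $k=r-1$ and $k-2t<1$. Say $q_r<0$. No $q_i$ is zero, so $p_\infty$ is the origin of the chart. The vector $g-2J$ is nonzero and $\ell(g-2J)<1$, so it is not in $\sigma$. Hence $\la g,m\ra=1$ for some $m\in A$. After renumbering, $x^m=y_1y_r^b$. Since the origin is critical, $b\ge1$, and so $q_1=1+b|q_r|\ge1+|q_r|$. Now
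$$
g'=J+\lceil|q_r|\rceil(v_r-v_1)
$$
satisfies the hypotheses of \eqref{eq:gap}, but $\ell(g')=\ell(J)$. This is a contradiction.
\end{proof}

From now on $v_1,\dots,v_s$ are the generators of $\tau$, so that $J=\sum_{i\le s}q_iv_i$ with $q_i>0$. Put $t=\sum q_i$. Every variable occurs in $w$ because $A$ spans, so $q_i\le1$. Let $P=U_\theta\cap\{y_1=\dots=y_s=0\}$. As $J$ is in the interior of $\sigma$, the stack $[P/H]$ is proper, of dimension $r-s$. By Lemma \ref{lem:crit} and (F1),
\begin{equation}\label{eq:star}
\M(w)\simeq D(\Af^s\times P,\Gamma,w),
\end{equation}
and all critical points lie on $0\times P$.

\begin{lem}\label{lem:a}
In case $(a)$, if $HH_j(\M(w))=0$ for $j\ne0$, then $\M(w)$ has a full exceptional collection, possibly empty.
\end{lem}
\begin{proof}
Number the generators so that $q_i=1$ exactly for $i\le e$. Then $w=\sum_{i\le e}y_is_i+w'$, where the $s_i$ are functions on $P$, and $w'$ does not involve $y_1,\dots,y_e$ and has order at least two in $y_{e+1},\dots,y_s$. Let $Z\subset P$ be the zero locus of the $s_i$. If $Z=\emptyset$, there is no critical point and $\M(w)=0$. Assume $Z\neq\emptyset$. A linear relation among the $ds_i$ at a point of $Z$ would give a critical point outside $0\times P$. So $Z$ is smooth of codimension $e$.

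Suppose $t=c$. By (a$'$) the generators of $\tau$ are the $u_j$, so $s=e=c$ and $w'=0$. By (F2), $\M(w)\simeq D^b({\rm coh}[Z/H])$, where $[Z/H]$ is smooth and proper of dimension $r-2c\le1$. Splitting by connected components and by characters of the generic stabilizers, we get derived categories of points or of orbifold curves. The category of an orbifold curve decomposes into that of its coarse curve and exceptional objects \cite{IU}. The coarse curves have genus zero by the hypothesis on $HH_*$, and we are done.

Suppose $t>c$. Put $g=\sum_{i\le e}v_i+\sum_{e<i\le s}(1-q_i)v_i\in N$. Then
$$
\dim[Z/H]+\ell(g)-\ell(J)=(r-s-e)+\sum_{e<i\le s}(1-2q_i)=r-2t<1.
$$
By \eqref{eq:gap}, $g=J$ and $\dim[Z/H]=0$. So $Z$ is a finite union of orbits, and $w'$ is a quadratic form in $y_{e+1},\dots,y_s$. It is nondegenerate at each point of $Z$: a vector in its kernel would give a critical point outside $0\times P$, with Lagrange multipliers as the values of $y_1,\dots,y_e$. By (F2), $\M(w)$ is a finite sum of categories $D(\Af^{s-e},\Gamma',Q)$, with $Q$ a nondegenerate quadratic form and $\Gamma'\cap H$ finite. Such a category is generated by the twists of the residue field. Their graded endomorphism algebra is a smash product of a Clifford algebra with a finite group, hence semisimple. So the category is generated by finitely many mutually orthogonal exceptional objects.
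\end{proof}

\begin{lem}\label{lem:b}
In case $(b)$, $\M(w)$ has a full exceptional collection.
\end{lem}
\begin{proof}
We have $t>1$. If $q_i>1/2$, then $y_i$ occurs at most linearly in $w$, so $J-v_i\in\sigma$ and $J$ is decomposable. Hence all $q_i\le1/2$, and $s\ge3$.

Take a maximal cone containing $\tau$, with generators $v_1,\dots,v_4$. Represent the elements of $G=N/\sum\Z v_i$ by vectors in $[0,1)^4$, and call an element \emph{full} if it has no zero coordinate. By (b$'$), every $g\ne0$ has $\ell(g)>1$. The sum of the values of $\ell$ on $g$ and on its inverse is the number of nonzero coordinates of $g$, so this number is at least three. By \eqref{eq:gap}, a full element $g\ne J$ has $\ell(g)>2$; its inverse then has $\ell<2$ and must be $J$. So only $\pm J$ can be full, and no element is full if $s=3$.

We claim that $G$ is cyclic. Otherwise it contains $(\Z/p\Z)^2$ for a prime $p$. The four coordinates vanish on four distinct lines of this group. So $p\ge3$ and the group has $(p-1)(p-3)$ full elements, which forces $p=3$. Some nonzero element of the group then has integral $\ell$. This element and its inverse have values of $\ell$ that are at least $2$ and add up to $3$, which is absurd.

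\emph{Case $s=4$.} Every generator of $G$ is full. So $G$ is generated by $J$ and has order $d\in\{2,3,4,6\}$. Write $q_i=b_i/d$. Then $b_i\le d/2$, $\sum b_i>d$, and no prime factor of $d$ divides two of the $b_i$. This leaves
$$
(b_1,\dots,b_4;d)=(1,1,1,1;2),\ (1,1,1,1;3),\ (1,1,1,2;4),\ (1,1,2,3;6).
$$
By \eqref{eq:star}, $\M(w)=D^b_\Z(\A_w)$ for a polynomial of one of these types. The first is a nondegenerate quadratic form, which was treated in Lemma \ref{lem:a}. The others define smooth del Pezzo surfaces $S$ of degree $3$, $2$, $1$, and $\M(w)\simeq{\mathcal O}_S^\perp\subset D^b({\rm coh}\,S)$ by Orlov's theorem \cite{Or}. Since $S$ is a blow-up of $\PP^2$, the sheaf ${\mathcal O}_S$ belongs to a full exceptional collection. Mutating it to the end of the collection proves the assertion.

\emph{Case $s=3$.} A generator of $G$ is not full, so the fourth coordinate vanishes on $G$. An element other than $0,J$ would have $\ell>2$ by \eqref{eq:gap}, and its inverse would have $\ell<1$. Hence $G=\{0,J\}$ and $2J=v_1+v_2+v_3$. Thus $J,v_1,v_2,v_4$ is a basis of $N$, for each of the two maximal cones containing $\tau$. So $\Gamma$ is the Cox torus of a $\PP^2$-bundle over $\PP^1$ with fiber coordinates $y_1,y_2,y_3$, and $w=0$ is a conic bundle $\pi:S\to\PP^1$. The surface $S$ is smooth by Lemma \ref{lem:crit}. The relative form of Orlov's theorem \cite[Section 3]{BDFIK} gives
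$$
D^b({\rm coh}\,S)=\la\pi^*D^b({\rm coh}\,\PP^1),\M(w)\ra.
$$
Now $S$ is an iterated blow-up of a $\PP^1$-bundle over $\PP^1$. The blow-up and projective bundle formulas give a full exceptional collection in $\M(w)$.
\end{proof}

It remains to see that Hodge--Tate weights lead only to the cases above. We use the notation of Example-Definition \ref{ex:f}.

\begin{lem}\label{lem:four}
Let $n=4$, let $A$ span $M_\R$, and suppose $(\Omega_f)_h=0$. Then the Fine interior of ${\rm conv}(A)$ is empty.
\end{lem}
\begin{proof}
An interior lattice point $m$ of ${\rm conv}(A)$ has positive coordinates. It would give the nonzero class $x^m\,dx_1\cdots dx_4/x_1\cdots x_4\in(\Omega_f)_h$, so there is none. By \cite[Appendix B]{BKS}, exactly nine lattice $3$-polytopes have no interior lattice point but a nonempty Fine interior. For each of them, a smooth projective model of the general hypersurface with that Newton polytope has fundamental group of order $2$, $3$ or $5$.

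On the other hand, a general polynomial with Newton polytope ${\rm conv}(A)$ has an isolated critical point, since $f$ does. Its link is simply connected \cite{Mi}. So is the quotient of the link by $S^1$, which is the corresponding surface in $\PP(a_1,\dots,a_4)$. This surface has only quotient singularities, so its resolution is simply connected too. This excludes the nine polytopes.
\end{proof}

In the next two lemmas we assume that $n=5$, that $A$ spans $M_\R$, that $a_i\le h/2$ for all $i$, and that $(\Omega_f)_{kh}=0$ for all $k\in\Z$.

Call $i$ a \emph{root} if $a_i$ divides $h$, and in that case let $x^{m_i}=x_i^{b_i}$ be the power of degree $h$. If $i$ is not a root, choose a monomial $x^{m_i}=x_i^{b_i}x_{\pi(i)}$ of degree $h$; one exists because the $x_i$-axis is not critical. We have $b_i\ge2$, so $m_1,\dots,m_5$ is a basis of $M_\Q$. Let $\rho_1,\dots,\rho_5$ be the dual basis and put $\rho_S=\sum_{i\in S}\rho_i$. Then
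\begin{equation}\label{eq:rho}
J=\sum_i\rho_i,\qquad e_j=b_j\rho_j+\sum_{\pi(i)=j}\rho_i.
\end{equation}
Let $\bar G$ be the finite group $(\bigoplus\Z\rho_i)/N$.

\begin{lem}\label{lem:char}
For each character of $\bar G$ there is an index $j$ such that the character is trivial on $\rho_j$ and on all $\rho_i$ with $\pi(i)=j$.
\end{lem}
\begin{proof}
The character has the form $\rho_i\mapsto\exp(2\pi\sqrt{-1}\lambda_i)$, where $\mu=\sum\lambda_im_i\in M$ and $0\le\lambda_i<1$. If the assertion fails, all coordinates of $\mu$ are positive by \eqref{eq:rho}.

We use a formal oscillatory integral, as in the $\Gamma$-series of Gelfand, Kapranov and Zelevinsky. For $0\le\lambda<1$ and $k\in\Z$, define $(\lambda)_k$ by $(\lambda)_0=1$ and $(\lambda)_{k+1}=(\lambda+k)(\lambda)_k$. Let $I_0$ be the linear form on Laurent polynomials which sends $x^{\mu+\sum k_im_i}$ to $\prod(\lambda_i)_{k_i}$ for $k\in\Z^5$, and all other monomials to $0$. Put $f_0=\sum x^{m_i}$. The identity $I_0(\p\phi)=I_0(\phi\,\p f_0)$ holds for the derivations $\p:x^\nu\mapsto\la\rho_i,\nu\ra x^\nu$, and hence for $\p=x_j\p_j$. Over $\C((\epsilon))$ put $f_\epsilon=f_0+\epsilon f$ and $I(\phi)=I_0(\phi e^{-\epsilon f})$. Then
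$$
I(x_j\p_j\phi)=I(\phi\,x_j\p_jf_\epsilon),\qquad I(x^\mu)=1+O(\epsilon)\ne0.
$$
The polynomial $f_\epsilon$ has an isolated critical point, since this is an open condition on the pencil. So $(\Omega_{f_\epsilon})_{kh}=0$ for all $k$. Hence every polynomial $\psi$ of degree $kh$ divisible by $x_1\cdots x_5$ can be written as $x_1\cdots x_5\sum\alpha_j\p_jf_\epsilon$ with homogeneous $\alpha_j$. Taking $\phi=x_1\cdots x_5\alpha_j/x_j$ gives
$$
I(\psi)=I\Big(x_1\cdots x_5\sum_j\p_j\alpha_j\Big).
$$
The argument on the right has degree $(k-1)h$, so $I(\psi)=0$ by induction on $k$. This contradicts $I(x^\mu)\ne0$.
\end{proof}

\begin{lem}\label{lem:five}
Either $J$ is decomposable, or $\M(f)$ is the category of graded matrix factorizations of a nondegenerate quadratic form.
\end{lem}
\begin{proof}
Suppose that each character of $\bar G$ is trivial on some $\rho_i$ with $i\in L$. Then
\begin{equation}\label{eq:ring}
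\sum_{S\subset L}(-1)^{|S|}[\rho_S]=\prod_{i\in L}(1-[\rho_i])=0\quad\text{in }\C[\bar G].
\end{equation}
The term $S=\emptyset$ must cancel, so $\rho_S\in N$ for some $S\subset L$ of odd cardinality.

\emph{First assume that some index $i$ is not a root.} By Lemma \ref{lem:char} we can take for $L$ the complement of $\pi(i)$. This gives a proper nonempty $S$ with $\rho_S\in N$. If $\pi$ has a cycle of length four, we can even arrange $|S|=1$. Indeed, number the cycle as $1\to2\to3\to4\to1$, with $\pi(5)=1$ if $5$ is not a root. By \eqref{eq:rho}, $\rho_1$ is a multiple of each of $\rho_2,\rho_3,\rho_4$ in $\bar G$, so we can take $L=\{1,5\}$.

Let $S'$ be $S$ or its complement, and put $g=J+\rho_{S'}\in N$. The standard coordinates of $g$ satisfy
$$
b_ig_i+g_{\pi(i)}=\begin{cases}2,&i\in S',\\1,&i\notin S',\end{cases}
$$
where $g_{\pi(i)}$ is omitted for roots. Solving for $g_i$ exhibits $g$ as the fixed point of a contraction which preserves $[0,1]^5$. So $g\in[0,1]^5$.

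Suppose $g_i=0$. Then $i\notin S'$, $i$ is not a root, and $g_j=1$ for $j=\pi(i)$. This forces $j\in S'$ and $b_j=2$. If $j$ were a root, then $h=2b_ia_i$ and $i$ would be a root. So $j$ is not a root, and $g_{\pi(j)}=0$. Continuing, we reach a cycle of $\pi$ whose vertices lie alternately in $S'$ and outside $S'$. Length four is excluded by our choice of $S$. If the length is two, its vertex $i\notin S'$ satisfies $h=(2b_i-1)a_i$ and is a root, which is absurd.

So all $g_i>0$. Then $\la g,m\ra\ge1$ for all $m\in A$, that is, $\rho_{S'}\in\sigma$. This holds for both choices of $S'$, so $J$ is decomposable.

\emph{Now assume that all indices are roots} and that $J$ is not decomposable. Then $\rho_i=e_i/b_i\in\sigma$, so $\rho_S\notin N$ for every proper nonempty $S$. Apply \eqref{eq:ring} with $L=\{1,\dots,5\}$. For each $i$, the term $[\rho_i]$ cancels against some $[\rho_S]$ with $|S|$ even. Here $i\notin S$, since otherwise $\rho_{S\setminus\{i\}}\in N$. Write $\rho_i-\rho_S\equiv kJ$ modulo $\Z^5$. Then $k\equiv1$ modulo $b_i$, $k\equiv-1$ modulo $b_j$ for $j\in S$, and $k\equiv0$ modulo the remaining $b_j$. Hence $k^2J\equiv\rho_i+\rho_S$. It follows that $S\cup\{i\}=L$ and $2\rho_i=J+\rho_i-\rho_S\in N$.

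Consequently $N=\Z J+\sum2\Z\rho_i$, all $b_i$ are even, and $f$ is a quadratic form in $y_i=x_i^{b_i/2}$. The form is nondegenerate because the critical point of $f$ is isolated. It contains every $y_i^2$, since otherwise $J-2\rho_i\in\sigma$. So $\sigma$ is generated by the $2\rho_i$, and this single cone is a minimal model.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
(1)$\Rightarrow$(2). The projective modules at the vertices form a full exceptional collection.

(2)$\Rightarrow$(1). Take the objects $E_1,E_2,\dots$ of the collection as vertices. By induction on $j-i$, adjoin finitely many arrows from $i$ to $j$, with their differentials, so that the complex of paths from $i$ to $j$ maps quasi-isomorphically to the complex of morphisms from $E_i$ to $E_j$. The category is then the perfect derived category of the resulting algebra $B$. This equals $D^b({\rm mod-}B)$ because the quiver is acyclic.

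(2)$\Rightarrow$(3). A sum of suitable shifts of the $E_i$ is silting \cite[Proposition 3.5]{AI}.

(3)$\Rightarrow$(4). A silting object has a DG endomorphism algebra which is, up to quasi-isomorphism, concentrated in non-positive degrees. So $HH_j=0$ for $j<0$. The symmetry $\chi_\zeta(T)=T^{n_\zeta h}\chi_\zeta(T^{-1})$ and \eqref{eq:HH} give the vanishing for $j>0$.

(4)$\Rightarrow$(2). By the graded splitting lemma, $f$ is the sum of a polynomial of order at least three, terms $x_ix_j$, and at most one square, all in separate variables. Kn\"orrer periodicity removes the terms $x_ix_j$; if nothing remains, the category is semisimple. If the remaining weights have greatest common divisor $d$, the category is a sum of $d$ copies of the category for the reduced weights. By \eqref{eq:HH} these steps preserve (4). We may therefore assume that for each $i$ the polynomial $f$ contains a monomial $x_i^b$ or $x_i^bx_j$ with $b\ge2$. Then $a_i\le h/2$, and $A$ spans $M_\R$.

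By Propositions \ref{prop:mmp} and \ref{prop:ext}, $D^b_\Z(\A_f)$ has a semiorthogonal decomposition into categories $\M(f_F)$. Each of them is proper. By additivity, its Hochschild homology is concentrated in degree $0$. We show that each has a full exceptional collection. This is clear in rank $0$, and Lemma \ref{lem:a} covers ranks $1,2,3$.

Suppose that $f_F$ has rank $4$. If $n=4$, then $f_F=f$. If $n=5$, then $F$ is a facet, so it is orthogonal to some $e_k$ which is not primitive in $N$. Then some $h$-th root of unity $\zeta$ fixes exactly the hyperplane $x_k=0$, and $f_F=f^\zeta$, with the lattice of Example-Definition \ref{ex:f}. In both cases $(\Omega_{f_F})_h=0$ by (4), so the Fine interior is empty by Lemma \ref{lem:four}. Lemma \ref{lem:a} applies if $J$ is decomposable for $f_F$, and Lemma \ref{lem:b} applies otherwise.

In rank $5$ we have $f_F=f$ and $n=5$. As $n$ is odd, (4) gives $(\Omega_f)_{kh}=0$ for all $k$. Lemmas \ref{lem:five} and \ref{lem:a} finish this case.

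Finally, the number of vertices equals $\dim HH_0$, which is given by \eqref{eq:HH}.
\end{proof}

\begin{exmp}
Let $n=4$. Suppose that $\sum a_i>h$ and that no three weights have a common factor. Then $(\Omega_f)_h=0$ and $n_\zeta\le2$ for $\zeta\ne1$, so $W$ is of Hodge--Tate type. Thus Theorem \ref{thm:main} applies to every rational quasi-homogeneous isolated hypersurface singularity of dimension three with such weights.
\end{exmp}

\section{$D^b_\Z(\A_f)$ in six and more variables}
We now show that the bound in Theorem \ref{thm:main} cannot be raised. The implications (1)$\Leftrightarrow$(2)$\Rightarrow$(3) hold for all $n$, so it is enough to exclude silting objects.

\begin{thm}\label{thm:six}
The weight system
$$
W=(296,301,281,361,41,297;1485)
$$
is of Hodge--Tate type, and polynomials of type $W$ exist. For none of them does $D^b_\Z(\A_f)$ have a silting object. For every $n>6$ there is also a polynomial $f$ in $n$ variables, with weights of Hodge--Tate type, such that $D^b_\Z(\A_f)$ has no silting object.
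\end{thm}

Put $(b_1,\dots,b_5)=(4,4,4,4,29)$ and $x^{m_i}=x_i^{b_i}x_{i+1}$ for $i=1,\dots,5$, where $x_1,\dots,x_5$ and $m_1,\dots,m_5$ are indexed cyclically. Put $x^{m}=x_1x_2x_3x_4x_5^6$, so that $5m=\sum m_i$. These six monomials have degree $h=1485$. Let
$$
g=x^{m_1}+\dots+x^{m_5}+x^{m},\qquad f_1=g+x_6^5.
$$

In any characteristic, $g$ has no critical point on a coordinate hyperplane except the origin. Indeed, at such a point $x^m$ and some $x^{m_j}$ vanish, and $x_i\p_ig=b_ix^{m_i}+x^{m_{i-1}}$. So all $x^{m_i}$ vanish, and no two consecutive coordinates are nonzero. If $x_i\ne0$, then $\p_{i+1}g=x_i^{b_i}\ne0$. In characteristic zero, a critical point in the torus would satisfy $x^{m_i}=-x^{m}/5$ for all $i$, contradicting $\prod x^{m_i}=x^{5m}$. Hence $f_1$ is of type $W$. The same argument applies to the polynomial $f_1-x^m$ displayed in the introduction.

\begin{lem}\label{lem:HT}
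$W$ is of Hodge--Tate type.
\end{lem}
\begin{proof}
The weights $a_1,\dots,a_5$ are prime to $h$. So for $\zeta\ne1$ the polynomial $\chi_\zeta$ is $1$ or $\sum_{j=1}^4T^{297j}$. Since $h-a_{i+1}=b_ia_i$, we have
$$
\chi_1(T)=\sum T^{a_1\mu_1+\dots+a_6\mu_6},\qquad1\le\mu_i\le b_i\ \ (i\le5),\quad1\le\mu_6\le4.
$$
Note that $a_i=297-(-4)^{i-1}$ for $i\le5$. The number $\kappa=\sum_{i\le5}(-4)^{i-1}\mu_i$ lies in $[1,7424]$ and determines $(\mu_1,\dots,\mu_5)$. If the exponent is divisible by $h$, then $\kappa=297k$ with $1\le k\le24$.

Let $\lambda_1,\dots,\lambda_5$ be the fractional parts of the entries of $\frac{k}{25}(6,11,16,21,1)$. The vector $\sum\lambda_im_i$ is integral, lies in the above range, and has $\kappa=7425\lambda_5=297k$. So it equals $(\mu_1,\dots,\mu_5)$, and the exponent is $h(\sum\lambda_i+\mu_6/5)$. If $5$ divides $k$, then $\sum\lambda_i\in\Z$ and the exponent is not divisible by $h$. Otherwise $\sum\lambda_i$ is $2$ plus the fractional part of $k/5$, and the only multiple of $h$ that can occur is $3h$.
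\end{proof}

Let $f$ be a quasi-homogeneous polynomial with an isolated critical point over an algebraically closed field $K$ of characteristic zero. For a field $F\supset K$, write $\cC_F$ for its category of graded matrix factorizations over $F$. It is split-generated by the twists of the Koszul factorization of the residue field \cite{PV,BFK1}, so it is the split-closed base change of $\cC_K$. Consider the condition
\begin{itemize}
\item[(U)] $K_0(\cC_K)\to K_0(\cC_F)$ is surjective for all $F\supset K$.
\end{itemize}
A silting object implies (U). Indeed, it remains silting over $F$. Its indecomposable summands remain indecomposable, since their endomorphism rings are local with residue field $K$. They generate $K_0(\cC_F)$ by \cite[Theorem 2.27]{AI}.

For an integral projective variety $X$ over an algebraically closed field $K$, let $\delta\in X_{K(X)}$ be the rational point given by the diagonal. Consider the condition
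\begin{itemize}
\item[(D)] $6[\delta]$ lies in the image of $CH_0(X)\to CH_0(X_{K(X)})$.
\end{itemize}
Equivalently, $6[\Delta_X]$ is rationally equivalent to $X\times z$, for a zero-cycle $z$, plus a cycle which does not dominate the first factor. By specialization of cycles \cite[20.3]{Fu}, used as in \cite{CP,To}, (D) is invariant under extension of algebraically closed fields. For the same reason it passes from the geometric generic fiber to the geometric special fiber in a flat projective family over a discrete valuation ring with geometrically integral fibers.

\begin{lem}\label{lem:UD}
If $f$ is of type $W$ and satisfies $(U)$, then the fourfold $X=\{f=0\}\subset\PP(a_1,\dots,a_6)$ satisfies $(D)$.
\end{lem}
\begin{proof}
The weights are pairwise coprime. So the complement $X^\circ$ of the coordinate points in $X$ is smooth. Let $F=K(X)$ and $R=F[x]/(f)$. The category $\cC_F$ is the quotient of $D^b({\rm grmod-}R)$ by the perfect complexes \cite{Or}. By (U), $K_0({\rm grmod-}R)$ is therefore generated by classes defined over $K$. The same is true of its quotient $K_0(X^\circ_F)$. Hence the Chern class $c_4({\mathcal O}_\delta)=-6[\delta]$ (see \cite[Example 15.3.1]{Fu}) comes from $CH_0(X^\circ)$. As $X\setminus X^\circ$ consists of finitely many $K$-points, the localization sequence gives (D).
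\end{proof}

\begin{lem}\label{lem:five-adic}
The fourfold $Y=\{f_1=0\}\subset\PP(a_1,\dots,a_6)$ over $k=\overline{\mathbb F}_5$ is integral and does not satisfy $(D)$.
\end{lem}
\begin{proof}
It is integral because $g$ is not a fifth power. We construct a resolution of $Y$ and a nonzero $3$-form on it.

\emph{The singular points.} The $m_i$ span a sublattice of index $7425=5h$ in $\Z^5$, and it does not contain $m$. So $m$ and the $m_i$ generate the lattice of all exponents of degree divisible by $h$. Hence the functions $z_i=x^{m_i-m}$ identify the open torus of $\PP(a_1,\dots,a_5)$ with $\{z_1\cdots z_5=1\}$. Choose a Laurent monomial $\xi$ of degree one in $x_1,\dots,x_5$, and put $G=g/\xi^h$. Over this torus, $Y$ is given by $u^5+G=0$, where $u=x_6/\xi^{297}$. In characteristic $5$ we have $dG=\xi^{-h}dg$ and
$$
x_i\p_ig=x^m(z_{i-1}-z_i+1).
$$
So the critical scheme of $G$ is given by $z_i=z_5+i$ and $z_5^5-z_5=1$. It consists of five reduced points. By the Morse lemma, the five points of $Y$ above them are \'etale locally of the form
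\begin{equation}\label{eq:A4}
u^5=t_1t_2+t_3t_4.
\end{equation}
Since $g$ has no other nonzero critical point, the only other singular points of $Y$ are the coordinate points $P_1,\dots,P_5$. On the slice $x_i=1$ of the affine cone, forgetting $x_{i+1}$ is \'etale at $P_i$. So $Y$ is \'etale locally $\Af^4/\mu_{a_i}$ there. The order $a_i$ is prime to $5$, and the action is free outside the origin.

\emph{The resolution.} Resolve each $P_i$ by a projective toric resolution. Resolve each point \eqref{eq:A4} by two successive point blow-ups, which lower the exponent from $5$ to $3$ to $1$. We obtain a smooth projective variety $\tilde Y$. Each exceptional component $E$ is a smooth projective rational variety or a cone over a quadric surface. So $CH_0(E)\to CH_0(E_F)$ is surjective for every field $F\supset k$. By the localization sequence, (D) for $Y$ implies (D) for $\tilde Y$. Since $6$ is prime to $5$, it then follows that $CH_0(\tilde Y)/5$ is universally trivial. By \cite[Lemma 2.2]{To}, a smooth projective variety of characteristic $5$ with this property has no nonzero regular differential form of positive degree.

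\emph{The form.} On the affine cone over $Y$ we have $dg=0$. Hence the expressions
$$
\eta=(-1)^i\,\frac{dx_1\wedge\dots\wedge\widehat{dx_i}\wedge\dots\wedge dx_5}{\p_ig},\qquad i=1,\dots,5,
$$
glue to a regular $4$-form on the smooth locus of the cone. Its degree is $a_1+\dots+a_5-h=-205=-5a_5$. Let $\omega$ be the contraction of $x_5^5\eta$ with the Euler vector field. It is invariant and horizontal, so it descends to a regular $3$-form on the smooth locus of $Y$. It is nonzero, because the $x_j$ with $j\ne i$ are \'etale coordinates on the cone where $\p_ig\ne0$, and $a_j\ne0$ in $k$.

It remains to check that $\omega$ has no pole along an exceptional divisor. We use the fact that a wedge product of forms $d\log\phi$ has at most a simple pole along any divisor. At a point \eqref{eq:A4}, $\omega$ is a unit times
$$
\frac{dt_1\wedge dt_2\wedge dt_3}{t_3}=t_1t_2\;d\log t_1\wedge d\log t_2\wedge d\log t_3,
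$$
and $t_1t_2$ vanishes on the exceptional divisors. At $P_i$, the form $\omega$ pulls back to an invariant regular form on the slice, with coordinates $t_1,\dots,t_4$. So it is a sum of terms $\phi_I\bigwedge_{j\in I}d\log(t_j^{a_i})$, where $\phi_I$ is invariant and vanishes at the origin. Thus $\omega$ is a nonzero element of $H^0(\tilde Y,\Omega^3)$, and (D) fails.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:six}]
The polynomial $f_1$ has integer coefficients. By Lemma \ref{lem:five-adic} and specialization, the complex fourfold $X_1=\{f_1=0\}$ does not satisfy (D). By Lemma \ref{lem:UD}, $f_1$ does not satisfy (U).

Let $f$ be any polynomial of type $W$, and suppose that $D^b_\Z(\A_f)$ has a silting object $E$. Put $f_t=(1-t)f+tf_1$. The obstructions to lifting $E$ order by order to a graded factorization ${\mathcal E}$ of $f_t$ over $\C[[t]]$ lie in $\Hom(E,E[2])=0$, so a lift exists. Complexes of morphisms over $\C[[t]]$ consist of finite free modules. By Nakayama's lemma, a cohomology group of such a complex vanishes if it vanishes for the reduction modulo $t$. In particular $\Hom({\mathcal E},{\mathcal E}[k])=0$ for $k>0$.

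We check that ${\mathcal E}$ split-generates. Let ${\mathcal G}$ be a graded factorization of $f_t$, with reduction $G$. By \cite[Proposition 2.17]{AI}, $G$ lies in the extension product ${\rm add}\,E[a]*\dots*{\rm add}\,E[b]$ for some $a\le b$. So there is a triangle $E'[a]\to G\to G'$ with $E'\in{\rm add}\,E$ and $G'$ in the product starting at $a+1$. We may assume that ${\mathcal E}$ was obtained by lifting the indecomposable summands of $E$ separately, so $E'$ lifts to ${\rm add}\,{\mathcal E}$. Since $\Hom(E'[a],G[1])=0$, the first map of the triangle lifts too, and its cone reduces to $G'$. After finitely many steps we reach an object with zero reduction, which is zero by Nakayama's lemma. Hence ${\mathcal G}$ is split-generated by ${\mathcal E}$.

This applies to the twists of the Koszul factorization. So ${\mathcal E}$ is silting over the algebraic closure of $\C((t))$. By Lemma \ref{lem:UD}, the geometric generic member of the pencil $\{f_t=0\}$ satisfies (D). Specializing to $t=1$ shows that $X_1$ satisfies (D), a contradiction. Together with Lemma \ref{lem:HT}, this proves the theorem for $n=6$.

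For $n>6$, choose pairwise coprime integers $c_7,\dots,c_n\ge3$ prime to $1485$, and put $f=f_1+\sum_{j\ge7}x_j^{c_j}$. Because the degrees are coprime, the Thom--Sebastiani theorem \cite{BFK1} identifies $D^b_\Z(\A_f)$ with the tensor product of $D^b_\Z(\A_{f_1})$ and the categories $D^b_\Z(\A_{x^{c_j}})$. By Takahashi's theorem \cite{Ta}, the latter are derived categories of quivers of type $A$. So $D^b_\Z(\A_f)$ has a semiorthogonal decomposition into $\prod(c_j-1)$ copies of $D^b_\Z(\A_{f_1})$, compatible with field extensions. Its Hochschild homology is thus concentrated in degree $0$, and it does not satisfy (U). Hence the weights of $f$ are of Hodge--Tate type and there is no silting object.
\end{proof}

\end{document}
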